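# Ideals and chains of prime ideals in the ring of arithmetic power series on a polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be the ring of integers of a number field, and let $\Lambda\{t\}$ be the ring of power series over $\Lambda$ in $n$ variables all of whose conjugates converge on the open unit polydisc. We study $\Lambda\{t\}$ as a fiber product of a ring of formal series and a ring of holomorphic functions, and we show that its ideals are exactly the compatible pairs of ideals of these two rings. For $n=1$ this yields a list of all prime and maximal ideals, which answers questions of Bannon and Feldman. We also prove that $\Lambda\{t\}$ is coherent if and only if $n\le 2$.

## 1. Introduction

Let $K$ be a number field with ring of integers $\Lambda$, let $t=(t_1,\dots,t_n)$ with $n\geq 1$, and let $\Delta\subset\mathbb C^n$ be the open unit polydisc. For each archimedean place $v$, fix an embedding $K\to\mathbb C$ inducing $v$, and write $f^v$ for the corresponding conjugate of a series $f$. We consider the ring
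$$R:=\Lambda\{t\}:=\{f\in\Lambda[[t]]\mid f^v\text{ converges on }\Delta\text{ for every }v\}.$$
For $n=1$, it was introduced by Harbater [H1] and has been used in inverse Galois theory [H2], [FP]. Harbater showed that the integer series converging near a closed disc of radius less than $1$ form a two-dimensional regular Noetherian ring, and he described its prime ideals. This theory was developed by means of Berkovich spaces in [P] and, for several variables, in [LP]. On the open disc, zeros can accumulate at the boundary, and the ring is not Noetherian.

Bannon and Feldman [BF] recently studied the spectrum of $R$ for $n=1$ and $\Lambda=\mathbb Z$ or $\mathbb Z[i]$. They construct a class of primes that includes the evaluation ideals and primes attached to ultrafilters on divisors. In [BF, Section 9] they leave the following questions open.

- Is every maximal ideal not containing $t$ contracted from the ring of holomorphic functions on the disc?
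- Are the ultrafilter primes maximal, do they exhaust this class, and is every prime in the class maximal?
- For $\Lambda=\mathbb Z$, is the evaluation ideal at a non-real point maximal?
- Are the evaluation ideals the only maximal ideals in the class? They single this out as the central question.

Our main tool is the presentation of $R$ as a fiber product of a formal ring and an analytic ring. The classical description of the spectrum of a fiber product [F, Theorem 1.4] requires one of the two structure maps to be surjective, and here neither is. We use instead a factorization of matrices in the manner of Cartan. In one variable, such factorizations go back to Harbater [H1], [H2]; see also [FP]. Their use for patching modules is likewise standard (cf. [GR], [HH]).

After establishing the factorization in Section 2, we prove in Section 3 that the product of the formal and analytic rings is faithfully flat over $R$. We deduce a description of all ideals of $R$, for every $K$ and $n$ (Theorem 3.2), with consequences for greatest common divisors, projective modules and coherence. In Section 4 we turn to prime ideals and their chains (Theorem 4.1). For $n=1$ we list all the primes (Theorem 4.4) and answer the questions above (Corollary 4.5). For $n\ge2$, the primes of analytic type are identified with primes of rings of holomorphic functions, which we do not classify further.

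## 2. Preliminaries

Let $K_v\in\{\mathbb R,\mathbb C\}$ be the completion of $K$ at $v$, and set $\mathbb K:=\prod_vK_v$. Then $\Lambda$ is a lattice in $\mathbb K$. Let $H_v\subset K_v[[t]]$ be the ring of series converging on $\Delta$, and put
$$F:=\Lambda[[t]],\qquad H:=\prod_vH_v,\qquad T:=\mathbb K[[t]].$$
Inside $T$ we have $R=F\cap H$, that is, $R=F\times_TH$. The ideal $\mathfrak t:=(t_1,\dots,t_n)R$ consists of the series in $R$ with zero constant term.

Let $\mathcal O(\Delta)$ be the ring of holomorphic functions on $\Delta$. It equals $H_v$ if $v$ is complex and $H_v\oplus iH_v$ if $v$ is real. In both cases it is faithfully flat and finite over $H_v$.

We use Oka's coherence theorem, Cartan's Theorems A and B on $\Delta$ [GR], and the triviality of holomorphic vector bundles on $\Delta$ [G]. The first proposition collects standard facts.

**2.1. Proposition.**

1. *$F$ is a regular Noetherian domain of dimension $n+1$. Its maximal ideals are the $\mathfrak pF+\mathfrak tF$, with $\mathfrak p\in\operatorname{Max}(\Lambda)$. If $\Lambda$ is principal, then $F$ is factorial and its finitely generated projective modules are free.*
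2. *$T$ is flat over $F$ and over $H$.*
3. *Finitely generated projective $H_v$-modules are free. An ideal of $H_v$ is principal if its extension to $\mathcal O(\Delta)$ is principal.*
4. *The intersection of two principal ideals of $H$ is principal. Finitely many elements of $H_v$ with no common zero in $\Delta$ generate the unit ideal.*

*Proof.* (1) is well known.

(2) Each map $F/\mathfrak t^kF\to T/\mathfrak t^kT$ is a base change of the flat map $\Lambda\to\mathbb K$. Since $T$ is Noetherian and $\mathfrak tT$ lies in its Jacobson radical, $T$ is flat over $F$ by the local criterion [M, Theorem 22.3].

The sheaf of relations among finitely many holomorphic functions is coherent, so its stalks are generated by global relations. Hence every local ring $\mathcal O_a$, $a\in\Delta$, is flat over $\mathcal O(\Delta)$. It follows that the completion $\mathbb C[[t]]$ of $\mathcal O_0$ is flat over $H_v$, and so is its direct summand $K_v[[t]]$.

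(3) Let $e$ be an idempotent matrix over $H_v$, and put $e_s(t):=e(st)$ for $0\le s\le1$. The solution of the linear differential equation
$$\partial_sU_s=[\partial_se_s,e_s]\,U_s,\qquad U_0=1,$$
is an invertible matrix over $H_v$. Since $[[\partial_se_s,e_s],e_s]=\partial_se_s$, the matrix $U_s^{-1}e_sU_s$ does not depend on $s$. Thus $e$ is conjugate to the constant matrix $e(0)$, and its image is free. An ideal as in the second assertion is finitely generated and projective by faithfully flat descent, hence principal.

(4) The rings $\mathcal O_a$ are factorial. So, for nonzero $f,g\in H_v$, the sheaf $f\mathcal O\cap g\mathcal O$ is invertible, hence trivial, and (3) applies. The last assertion holds in $\mathcal O(\Delta)$ by Theorem B, and it descends to $H_v$. $\square$

The next lemma takes the place of the missing surjectivity.

**2.2. Lemma.** *We have $T=F+H$ and, for every $r\ge1$,*
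$$\mathrm{GL}_r(T)=\mathrm{GL}_r(F)\,\mathrm{GL}_r(H)=\mathrm{GL}_r(H)\,\mathrm{GL}_r(F).$$

*Proof.* There is a constant $c$ such that every element of $\mathbb K$ differs from an element of $\Lambda$ by at most $c$ at each place. A series with bounded coefficients lies in $H$, so $T=F+H$.

Let $U\in\mathrm{GL}_r(T)$. Since $U(0)\in\mathrm{GL}_r(H)$, we may assume that $U(0)=1$. We choose inductively matrices $N_k$, whose entries are forms of degree $k$ with coefficients bounded by $c$, such that
$$V_k:=Ue^{N_1}\cdots e^{N_k}$$
has coefficients in $\Lambda$ in all degrees $\le k$. This is possible because $V_k\equiv V_{k-1}+N_k$ modulo terms of degree greater than $k$, where $V_0:=U$.

On the polydisc of radius $\rho<1$ we have, at each place, $\|N_k\|\le cr(k+1)^n\rho^k$, and these bounds are summable. Hence the products $e^{N_1}\cdots e^{N_k}$ and their inverses converge locally uniformly on $\Delta$. Their Taylor coefficients also stabilize. The limit $E$ therefore lies in $\mathrm{GL}_r(H)$, and $UE$ has entries in $F$ and constant term $1$. Thus $U=(UE)E^{-1}$ is a factorization of the first kind. The second kind follows by taking inverses. $\square$

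We close the section with the analogue of Cartan's attaching lemma.

**2.3. Lemma.** *Let $N\subseteq F^m$ and $N'\subseteq H^m$ be finitely generated submodules with $NT=N'T$ in $T^m$. Then some finite subset of $R^m$ generates $N$ over $F$ and $N'$ over $H$.*

*Proof.* Let $X$ and $X'$ be matrices whose rows generate $N$ and $N'$. Choose matrices $A,B$ over $T$ with $X=AX'$ and $X'=BX$. Then
$$U\binom X0=\binom0{X'},\qquad\text{where } U:=\begin{pmatrix}1&-A\\0&1\end{pmatrix}\begin{pmatrix}1&0\\B&1\end{pmatrix}.$$
By Lemma 2.2, we can write $U=U_H^{-1}U_F$, with $U_F$ invertible over $F$ and $U_H$ invertible over $H$. The matrix $U_F\binom X0=U_H\binom0{X'}$ has entries in $F\cap H=R$, and its rows generate both modules. $\square$

## 3. Ideals of the ring $\Lambda\{t\}$

We first show that the fiber product defining $R$ survives every base change.

**3.1. Theorem.** *The rings $F$, $H$ and $T$ are flat over $R$. For every $R$-module $M$, the sequence*
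$$0\to M\to(M\otimes_RF)\oplus(M\otimes_RH)\to M\otimes_RT\to0$$
*is exact. In particular, $F\times H$ is faithfully flat over $R$.*

*Proof.* Fix $f_1,\dots,f_m\in R$. For $S\in\{R,F,H,T\}$, let $Z_S\subseteq S^m$ be the module of relations among the $f_j$. By Proposition 2.1(2),
$$Z_FT=Z_T=Z_HT.$$
The module $Z_F$ is finitely generated, while $Z_H$ need not be. However, $T$ is Noetherian, so $Z_H$ is the union of its finitely generated submodules $N'$ with $N'T=Z_T$.

By Lemma 2.3, each pair $Z_F,N'$ has common generators in $R^m$, and these belong to $Z_R$. Hence $Z_RF=Z_F$ and $Z_RH=Z_H$. By the equational criterion, $F$ and $H$ are flat over $R$, and then so is $T$.

The sequence $0\to R\to F\oplus H\to T\to0$, whose last map is the difference, is exact by Lemma 2.2. Since $T$ is flat, it remains exact after tensoring with $M$. $\square$

Call a pair $(J,J')$, with $J$ an ideal of $F$ and $J'$ an ideal of $H$, *compatible* if $JT=J'T$.

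**3.2. Theorem.** *The map $I\mapsto(IF,IH)$ is an order isomorphism from the set of ideals of $R$ onto the set of compatible pairs. Its inverse is $(J,J')\mapsto J\cap J'$. Moreover:*

1. *$R/I\cong F/IF\times_{T/IT}H/IH$;*
2. *$I$ is finitely generated if and only if $IH$ is;*
3. *$I$ is principal if and only if both $IF$ and $IH$ are.*

*Proof.* Theorem 3.1 with $M=R/I$ gives (1) and the equality $I=IF\cap IH$.

Let $(J,J')$ be compatible. Then $J'$ is the union of its finitely generated subideals $J''$ with $J''T=JT$. Applying Lemma 2.3 to each pair $J,J''$, we see that the ideal $J\cap J'$ of $R$ generates $J$ over $F$ and $J'$ over $H$. This proves the first assertion.

If $IH$ is finitely generated, Lemma 2.3 gives a finite subset of $R$ generating both $IF$ and $IH$. By the first assertion it generates $I$, which proves (2).

For (3), let $I\ne0$, $IF=fF$ and $IH=hH$. The elements $f$ and $h$ generate the same regular ideal of $T$, so $h=uf$ for a unit $u$ of $T$. Write $u=u_H^{-1}u_F$ as in Lemma 2.2. Then $u_Ff=u_Hh$ lies in $R$ and generates $I$. The converses in (2) and (3) are clear. $\square$

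Together with Proposition 2.1(1) and (4), this gives a Nullstellensatz.

**3.3. Corollary.** *Elements $f_1,\dots,f_m\in R$ generate the unit ideal if and only if their constant terms generate $\Lambda$ and, for each $v$, the functions $f_1^v,\dots,f_m^v$ have no common zero in $\Delta$.* $\square$

**3.4. Corollary.** *If $\Lambda$ is principal, then $R$ is a GCD domain and every finitely generated projective $R$-module is free.*

*Proof.* By flatness, $fR\cap gR$ extends to $fF\cap gF$ and to $fH\cap gH$. Both are principal by Proposition 2.1, so $fR\cap gR$ is principal by Theorem 3.2(3). Thus $R$ is a GCD domain.

Let $M$ be finitely generated and projective of rank $r$. By Proposition 2.1, $M\otimes F$ and $M\otimes H$ are free. Their bases differ over $T$ by an element of $\mathrm{GL}_r(T)$, so by Lemma 2.2 we can choose bases with the same image in $M\otimes T$. By Theorem 3.1, these come from $r$ elements of $M$. The resulting map $R^r\to M$ is an isomorphism by faithful flatness. $\square$

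**3.5. Proposition.** *If $n\le2$, then $R$ is coherent, of weak global dimension $n+1$.*

*Proof.* Let $I=(f_1,\dots,f_m)R$, and keep the notation of the proof of Theorem 3.1. The sheaf of relations among the $f_j^v$ is a second syzygy over regular local rings of dimension at most $2$. It is therefore locally free, hence free. By descent from $\mathcal O(\Delta)$, the $H$-module $Z_H$ is finitely generated and projective.

Since $Z_F$ is also finitely generated, faithful flatness shows that $Z_R$ is finitely generated. So $R$ is coherent.

The modules $H/IH$ and $F/IF$ have flat dimension at most $2$ and $n+1$, respectively. Hence $R/I$ has flat dimension at most $n+1$. Equality holds for $I=\mathfrak pR+\mathfrak t$, as one sees after tensoring with $F$. $\square$

The restriction on $n$ is necessary.

**3.6. Example.** *For $n\ge3$, the ring $R$ is not coherent.*

Fix $v$, and let $S:=K_v[[x,y,z]]$, with maximal ideal $\mathfrak m$. For each $k\ge1$, there is an $\mathfrak m$-primary Gorenstein ideal $G_k$ needing exactly $2k+1$ generators [BE, Section 6]. Choose an ideal $\mathfrak a_k\subseteq\mathfrak mG_k$ generated by a regular sequence of length three, and put $J_k:=(\mathfrak a_k:G_k)$.

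The module $J_k/\mathfrak a_k$ is the canonical module of $S/G_k$, so it is cyclic, and $J_k$ is generated by four elements. The canonical module of $S/J_k$ is $G_k/\mathfrak a_k$, so the Betti numbers of $S/J_k$ satisfy $\beta_3=2k+1$. Hence $\beta_2=\beta_3+\beta_1-1\ge2k+1$.

By Theorem B, there are $h_1,\dots,h_4\in H_v$, depending only on $t_1,t_2,t_3$, with the following properties:

- $h_1(0)=1$;
- for each $k$, their expansions at $p_k:=(k/(k+1),0,\dots,0)$ generate $J_k$, with $x,y,z$ as local coordinates.

Indeed, by Nakayama's lemma it suffices to prescribe finite jets. For real $v$, one then takes the real parts of the Taylor coefficients.

The stalk at $p_k$ of the sheaf of relations among the $h_j$ needs at least $2k+1$ generators. Since each $\mathcal O_{p_k}$ is flat over $H_v$, the ideal $(h_1,\dots,h_4)H_v$ is not finitely presented. Let $J'$ be the ideal of $H$ with this component at $v$ and the unit ideal at the other places. The pair $(F,J')$ is compatible, so $J'=IH$ for a finitely generated ideal $I$ of $R$. By flatness, $I$ is not finitely presented.

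## 4. Prime spectrum and Krull dimension of $\Lambda\{t\}$

We divide the primes according to their position relative to the origin. Set
$$X_0:=\{P\in\operatorname{Spec}(R)\mid P\subseteq\mathfrak t\},$$
$$X_F:=\{Q\in\operatorname{Spec}(F)\mid Q\not\subseteq\mathfrak tF\},\qquad X_v:=\{Q\in\operatorname{Spec}(H_v)\mid Q\not\subseteq\mathfrak tH_v\}.$$
We regard the members of $X_v$ also as primes of $H$. Thus $X_F$ and $\bigsqcup_vX_v$ are the sets of primes of $F$ and of $H$, respectively, that generate the unit ideal of $T$.

**4.1. Theorem.**

1. *The ring $R_{\mathfrak t}$ is a regular Noetherian local ring of dimension $n$, with spectrum $X_0$.*
2. *Contraction is an order isomorphism*
$$X_F\sqcup\bigsqcup_vX_v\longrightarrow\operatorname{Spec}(R)\setminus X_0,$$
*where members of different summands are incomparable.*
3. *If $Q\in X_F$, then $R/(Q\cap R)\cong F/Q$. If $Q\in X_v$, then $R/(Q\cap R)\cong H_v/Q$.*

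*Proof.* (1) The map $R_{\mathfrak t}\to F_{\mathfrak tF}$ is flat and local, so $R_{\mathfrak t}$ is Noetherian. Its maximal ideal has $n$ generators, and the primes $(t_1,\dots,t_j)R$, for $0\le j\le n$, form a chain of length $n$.

(2) and (3). If $Q\in X_F$, then $(Q,H)$ is compatible. By Theorem 3.2, the ideal $P:=Q\cap R$ satisfies
$$PF=Q,\qquad PH=H,\qquad R/P\cong F/Q.$$
If $Q\in X_v$, the compatible pair $(F,Q)$ gives in the same way $PF=F$, $PH=Q$ and $R/P\cong H_v/Q$. In both cases $PT=T$, so $P\notin X_0$. These formulas also show that contraction is injective and reflects inclusions.

Conversely, let $P\notin X_0$ be prime. Then $P$ contains a series with nonzero constant term, so $PT=T$. Theorem 3.2(1) gives
$$R/P\cong F/PF\times H/PH.$$
Since $R/P$ is a domain, one factor is zero and the other is a domain. So either $PF\in X_F$, or $PH\in X_v$ for some $v$, and this prime contracts to $P=PF\cap PH$. $\square$

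**4.2. Corollary.** *The maximal ideals of $R$ are the ideals $\mathfrak pR+\mathfrak t$, with $\mathfrak p\in\operatorname{Max}(\Lambda)$, and the contractions of the maximal ideals of the rings $H_v$ other than $\mathfrak tH_v$. In particular, every maximal ideal not containing $\mathfrak t$ is the inverse image of a maximal ideal of $\mathcal O(\Delta)$ under some map $f\mapsto f^v$.*

*Proof.* No member of $X_0$ is maximal, since $R/\mathfrak t\cong\Lambda$. Now apply Theorem 4.1(3) and Proposition 2.1(1). The last assertion follows by lying over for the finite extension $H_v\subseteq\mathcal O(\Delta)$. $\square$

**4.3. Remark.** By Theorem 4.1, a chain of primes of $R$ consists of at most $n+1$ members of $X_0$, followed by a chain coming from just one of the sets $X_F$, $X_v$. Either part may be empty. By going-down for $R\to F$, a prime coming from $X_F$ has height at most $n+1$. Longer chains can therefore arise only at the archimedean places.

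We now make everything explicit for $n=1$. Let $D_v:=\Delta\setminus\{0\}$ if $v$ is complex, and $D_v:=\{z\in\Delta\setminus\{0\}\mid\operatorname{Im}z\ge0\}$ if $v$ is real.

Let $Z\subset D_v$ be a nonempty set without accumulation points in $\Delta$, and let $\mathcal U$ be an ultrafilter on $Z$. Write $G_{\mathcal U}:=\mathbb Z^Z/\mathcal U$ for the ordered ultrapower. For $0\ne h\in H_v$, let $\nu_{\mathcal U}(h)\in G_{\mathcal U}$ be the class of $(\operatorname{ord}_zh)_{z\in Z}$. For a proper convex subgroup $\Gamma$ of $G_{\mathcal U}$, put
$$P(\mathcal U,\Gamma):=\{0\}\cup\{f\in R\setminus\{0\}\mid\nu_{\mathcal U}(f^v)\notin\Gamma\}.$$

**4.4. Theorem.** *Let $n=1$. The prime ideals of $R$ are exactly the following:*

1. *$(0)$ and $tR$;*
2. *the maximal ideals $\mathfrak pR+tR$, with $\mathfrak p\in\operatorname{Max}(\Lambda)$;*
3. *the contractions $P$ of the height-one primes of $F$ other than $tF$, for which $R/P$ is a one-dimensional complete local domain;*
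4. *the ideals $P(\mathcal U,\Gamma)$.*

*The primes in (4) are precisely those containing a series with constant term $1$. The ideal $P(\mathcal U,\Gamma)$ is maximal if and only if $\Gamma=0$.*

*Proof.* The primes in (1) form $X_0$, and those in (2) and (3) come from $X_F$. In case (3), $R/P$ is a $t$-adically complete Noetherian domain whose quotient by $t$ is a proper quotient of $\Lambda$. So it is complete local of dimension one. The remaining primes come from the sets $X_v$. They are characterized by $PF=F$, that is, by containing a series with constant term $1$.

It remains to describe $X_v$. We follow the classical argument of Henriksen [He] and Alling [A]. When $v$ is real, all divisors and zero sets below are to be completed by their complex conjugates. By Weierstrass's theorem and Proposition 2.1(3), every effective divisor is the divisor of an element of $H_v$, and $H_v$ is a Bézout domain. In particular, $\nu_{\mathcal U}$ maps $H_v\setminus\{0\}$ onto the nonnegative part of $G_{\mathcal U}$.

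Let $Q\in X_v$. Choose $f\in Q$ with $f(0)\ne0$, and let $Z$ be its set of zeros in $D_v$. For $S\subseteq Z$, let $f_S\in H_v$ have as its divisor the part of the divisor of $f$ supported on $S$. The elements $f_S$ and $f_{Z\setminus S}$ are comaximal, and their product is an associate of $f$. Moreover, $(f_S,f_{S'})=(f_{S\cap S'})$. Hence
$$\mathcal U:=\{S\subseteq Z\mid f_S\in Q\}$$
is an ultrafilter.

Suppose that $h\in Q$ and $g\in H_v$ are nonzero, with $\nu_{\mathcal U}(g)\ge\nu_{\mathcal U}(h)$. Choose $S\in\mathcal U$ on which $\operatorname{ord}_zg\ge\operatorname{ord}_zh$. Write $h=h_1h_2$, where $h_1$ has zeros only on $S$ and $h_2$ has none there. Then $h_2$ is comaximal with $f_S\in Q$, so $h_1\in Q$. Since $h_1$ divides $g$, we get $g\in Q$.

It follows that $\Gamma:=\pm\nu_{\mathcal U}(H_v\setminus Q)$ is a proper convex subgroup, and that the nonzero elements of $Q$ are those with value outside $\Gamma$. Thus $Q\cap R=P(\mathcal U,\Gamma)$.

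Conversely, $\nu_{\mathcal U}$ is a valuation, so each pair $(\mathcal U,\Gamma)$ defines a prime of $H_v$. This prime contains a function vanishing only on $Z$, so it lies in $X_v$. It decreases strictly as $\Gamma$ increases. For $\Gamma=0$ it is maximal: a function with no zero on some $S\in\mathcal U$ is comaximal with a function vanishing exactly on $S$. Theorem 4.1 transfers these statements to $R$. $\square$

The questions recalled in the Introduction can now be answered.

**4.5. Corollary.** *Let $n=1$.*

1. *The maximal ideals of $R$ not containing $t$ are exactly the ideals*
$$M_{\mathcal U}:=\{f\in R\mid f^v\text{ vanishes on some member of }\mathcal U\}.$$
*All of them are contracted from $\mathcal O(\Delta)$.*
2. *For $0\ne a\in\Delta$, the map $f\mapsto f^v(a)$ has image $\mathbb R$ if both $v$ and $a$ are real, and image $\mathbb C$ otherwise. Its kernel is therefore maximal.*
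3. *If $\mathcal U$ is nonprincipal, then $M_{\mathcal U}$ is not an evaluation ideal. It contains an infinite descending chain of nonmaximal primes, each containing a series with constant term $1$.*

*Consequently, $\dim\Lambda\{t\}=\infty$ for every $n\ge1$.*

*Proof.* Since $M_{\mathcal U}=P(\mathcal U,0)$, assertion (1) follows from Theorem 4.4 and Corollary 4.2. Assertion (2) is Theorem 4.1(3) for the ideal of functions vanishing at $a$.

For (3), write $Z=\{z_1,z_2,\dots\}$. For each $a\in\Delta$, the prime of $H_v$ defining $M_{\mathcal U}$ contains a function that does not vanish at $a$. By Theorem 4.1(2), $M_{\mathcal U}$ is not an evaluation ideal. Let $\Gamma_k$ be the convex subgroup generated by the class of $z_j\mapsto j^k$. The groups $\Gamma_1\subsetneq\Gamma_2\subsetneq\cdots$ are nonzero and proper, and the ideals $P(\mathcal U,\Gamma_k)$ form the required chain.

Finally, setting $t_2=\dots=t_n=0$ maps $\Lambda\{t\}$ onto $\Lambda\{t_1\}$. $\square$

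In one variable, the failure of the Bézout property is concentrated at the ideals $\mathfrak pR+tR$.

**4.6. Proposition.** *Let $n=1$. A finitely generated ideal $I$ of $R$ is principal if and only if $IF$ is principal. In particular, $R$ is not a Bézout domain. If $\Lambda$ is principal, then $R[1/t]$ is a Bézout domain.*

*Proof.* The ideal $IH$ is always principal, so the first assertion follows from Theorem 3.2(3). The ideal $\mathfrak pR+tR$ is not principal, since its extension to $F$ has height two.

Let $\Lambda$ be principal and $I\ne0$. Write $IF=fJ$, where the elements of $J$ have no common factor in $F$. Then $JT=T$, and $t^k\in J$ for some $k$, because every prime containing $J$ is maximal. The pair $(fF,IH)$ is compatible, so by Theorem 3.2 it corresponds to a principal ideal $dR$. The same theorem gives $t^kdR\subseteq I\subseteq dR$, whence $IR[1/t]=dR[1/t]$. $\square$

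The last two examples show how the formal and analytic branches separate, and that the radius $1$ cannot be increased.

**4.7. Example.** Let $R=\mathbb Z\{t\}$, with $n=1$. For a prime number $p$, Theorem 3.2(1) gives
$$R/(p)\cong\mathbb F_p[[t]],\qquad R/(2-t)\cong\mathbb Z_2,\qquad R/(1-2t)\cong\mathbb R,\qquad R/(2-3t)\cong\mathbb Z_2\times\mathbb R.$$
By Theorem 3.2(3), the polynomial $2-3t$ is thus a product of two comaximal prime elements of $R$. One accounts for its $2$-adic zero and the other for its real zero.

**4.8. Example.** Take $\Lambda=\mathbb Z$ and $n=1$, and replace $\Delta$ by a disc of radius greater than $1$. The coefficients of a convergent series then tend to zero, so $F\cap H=\mathbb Z[t]$. The maximal ideal $(2,1+t)$ of this ring generates the unit ideal in both $F$ and $H$. Hence Theorems 3.1, 3.2 and 4.1 all fail for such a disc.
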